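# Quantum Simulation of All In-Process Workpieces of a Toolpath

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulating milling dynamics requires the vibrational response of each of the $m$ in-process workpieces along a toolpath. Existing quantum algorithms treat these workpieces one at a time. We give an algorithm that treats them together. If the phases of the dynamic stiffness lie in $[-\theta,\theta]$, it returns all $m$ responses to error $\varepsilon$ with
$$\tilde O\Big(\sqrt\kappa\,\varepsilon^{-1}\min\{m,\varepsilon^{-\pi/(\pi-2\theta)}\}^{2\theta/\pi}\Big)$$
queries, where $\kappa$ is the condition number. We prove a matching lower bound, up to logarithmic factors. For static problems, the whole toolpath therefore costs about as much as one workpiece. For lightly damped parts with a coarse space of accuracy $\delta$, the algorithm yields all natural frequencies and response functions in a band, and $m$ enters only through a factor $m^{\sqrt{2\delta}}$ and logarithms. The main tool is a fractional difference operator on a register that indexes the workpieces.

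## 1 Introduction

Quantum computing (QC) is a candidate for accelerating the finite element method (FEM) in manufacturing. Maass et al. [1] identify modal analysis in milling as a suitable task. Every cut changes the stiffness and mass of the part, so their workflow solves a new eigenvalue problem for each in-process workpiece (IPW). They propose quantum phase estimation (QPE) for this step.

Later work analyzed that proposal [2,3] and made individual FEM solves cheaper [6,7]. The number $m$ of IPWs remains as a factor in the total cost. Preparing all solutions in superposition does not by itself remove this factor, because $m$ classical numbers must still be read out.

In this paper, we determine how much of the factor $m$ is necessary. We obtain two results.

1. For the response at a given frequency, $m$ can be replaced by $m^{1-\varphi/\pi}$, where $\varphi=\pi-2\theta$ is the loss angle between the elastic and the inertial terms. The cost stops growing polynomially once $m$ exceeds $\varepsilon^{-\pi/\varphi}$. No quantum algorithm does better, up to logarithms (Theorem 1).
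2. For light damping, this worst-case saving is small. A part with few modes in the band of interest, as certified by a coarse space, escapes the lower bound. The exponent of $m$ then depends only on the quality of the coarse space, and we obtain the full modal analysis of every IPW (Theorem 2).

As in [2], we measure cost in oracle queries. The comparison is with other quantum algorithms, and we claim no new classical lower bound.

Section 2 sets up the model. Sections 3 and 4 treat responses and modal analysis, respectively. Each reviews earlier work, develops the general approach, and applies it. Section 5 lists limitations and open questions.

## 2 Framework for simulation along a toolpath

FEM matrices are sums of positive semidefinite element matrices. We stack square-root factors of these element matrices into one matrix $D$ with $\|D\|\le1$. Each row $e$ of $D$ can be viewed as a spring, a mass, or a dashpot.

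We number the IPWs backwards, so that $t=1$ is the finished part and $t=m$ is the blank. The engagement simulation assigns to each row a label $\tau(e)\in\{1,\dots,m\}$, and row $e$ belongs to IPW $t$ if $\tau(e)\le t$. Let $\chi_t$ be the projector onto those rows. Let $Z=\operatorname{diag}(e^{i\theta_e})$ hold the phases of the rows, and put
$$H_t=D^\dagger\chi_tD,\qquad A_t=D^\dagger Z\chi_tD. \tag{1}$$

We assume that the nonzero eigenvalues of every $H_t$ are at least $1/\kappa$. Kernels are allowed, so nodes may disappear and $D$ may contain a fixed preconditioning frame as in [6]. In all cases below, $\operatorname{Re}A_t=(A_t+A_t^\dagger)/2$ is at least a positive multiple of $H_t$. The pseudoinverse $A_t^+$ then inverts $A_t$ on the range of $H_t$.

The force and the sensor act on the finished part:
$$f=D^\dagger a,\qquad g=D^\dagger b,\qquad \chi_1a=a,\quad \chi_1b=b,\quad \|a\|,\|b\|\le1 .$$
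Every load in the range of $H_1$ has this form after scaling. The task is to estimate all the responses
$$G_t=g^\dagger A_t^+f,\qquad t=1,\dots,m. \tag{2}$$

After multiplication by a global phase, typical problems satisfy $|\theta_e|\le\theta$ with the following values.

| Problem | Matrix | $\theta$ |
|---|---|---|
| Static compliance, steady heat flow | $K_t$ | $0$ |
| Time-harmonic heat flow | $K_t+i\omega M_t$ | $\pi/4$ |
| Vibration with loss angle $\varphi$ | $e^{i\varphi}K_t-\omega^2M_t$ | $(\pi-\varphi)/2$ |

A *block-encoding* of $X$ with normalization $\alpha$ is a unitary that contains $X/\alpha$ as a block. A *query* is one use, possibly controlled or inverted, of an oracle for $\tau$ or of a block-encoding of $D$, $Z$, $a$ or $b$ with normalization one. The symbols $\tilde O$ and $\tilde\Omega$ hide powers of logarithms of the displayed parameters and of $m$.

We use the following results of Gilyén, Su, Low and Wiebe [9]. Block-encodings can be multiplied and linearly combined. Moreover, given a block-encoding of $X$ with normalization one, the following can be block-encoded to error $\xi$.

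- **(T1)** The projector onto the range of $X$, with $O(k\log(1/\xi))$ uses, if the nonzero singular values of $X$ are at least $1/k$.
- **(T2)** The inverse $X^{-1}$, with normalization $O(k)$ and $O(k\log(k/\xi))$ uses, if $\|X^{-1}\|\le k$.
- **(T3)** The unitary $e^{iRX}$, with $O(R+\log(1/\xi))$ uses, if $X$ is Hermitian.

## 3 Quantum computing for responses along a toolpath

### 3.1 State of the art

Danz et al. [2] compute the response function of one structure by QPE, at a cost that is inversely linear in the eigenvalue tolerance and inversely quadratic in the tolerance of the modal weights. Oracles for FEM matrices are constructed in [3]. Building on the analysis of Montanaro and Pallister [5], Deiml and Peterseim [6] reach cost $\tilde O(1/\varepsilon)$ for one elliptic problem by multilevel preconditioning. Wang, Ortiz and Cirak [8] place many microstructure problems in superposition. In our model, amplitude estimation gives one response with $\tilde O(\sqrt\kappa/\varepsilon)$ queries. The benchmark for a toolpath is thus $\tilde O(m\sqrt\kappa/\varepsilon)$.

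Jordan's gradient algorithm [10] allows many probabilities or expectation values of *one* state to be estimated together [11–13]. Lemma 3 below is a version of this known technique. It does not apply directly, since each IPW has its own solution. Our task is to prepare one state that carries all increments between solutions and has a small normalization.

Increments of nested Galerkin solutions have been studied in adaptive FEM. Feischl [14] shows that their squared norms have a sublinearly growing sum, and Gantumur [15] gives explicit exponents and examples with power-law growth. Proposition 4(a) is a bound of this type, and we do not claim it as a contribution. The new point is that the increments can be obtained from a single well-conditioned linear system. The coercivity argument behind this is related to Kaplan's use of the Hilbert transform for parabolic equations [16]. The matrix $Y$ below comes from the theory of Fisher–Hartwig Toeplitz matrices [17].

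### 3.2 General approach

We add a clock register $\mathbb C^m$ for the index $t$. Let $S$ be the shift $S|t\rangle=|t+1\rangle$, with $S|m\rangle=0$. For $0\le s<1/2$, define
$$\Lambda=(I-S)^s,\qquad Y=\Lambda(\Lambda^\dagger)^{-1},\qquad h=\Lambda\mathbf 1,\qquad c=\cos\pi s,$$
where $\mathbf 1$ is the all-ones vector. The binomial series makes $\Lambda$ a real lower triangular Toeplitz matrix with unit diagonal. It also gives $h_t=\prod_{i<t}(1-s/i)\le t^{-s}$, so that
$$\|h\|^2\le m^{1-2s}\min\{1+\ln m,\ (1-2s)^{-1}\}. \tag{3}$$

**Lemma 1.** *We have $\|Y\|\le1/c$. If $|\vartheta|+\pi s\le\pi/2$, then $\operatorname{Re}(e^{i\vartheta}Y)\ge\cos(|\vartheta|+\pi s)\,I$.*

*Proof.* Write $x=\Lambda^\dagger y$, so that $Yx=\Lambda y$. Put $\hat y(\zeta)=\sum_ty_t\zeta^t$ and $J=\int|1-\zeta|^{2s}|\hat y|^2$, where integrals are averages over the unit circle.

The matrices $\Lambda$ and $\Lambda^\dagger$ are compressions of multiplication by $(1-\zeta)^s$ and by its conjugate. Hence $\|x\|^2\le J$ and $\|Yx\|^2\le J$. Also,
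$$x^\dagger Yx=y^\dagger\Lambda^2y=\int(1-\zeta)^{2s}|\hat y|^2 .$$
Since $|\arg(1-\zeta)^{2s}|\le\pi s$, we get
$$\operatorname{Re}(e^{i\vartheta}x^\dagger Yx)\ge\cos(|\vartheta|+\pi s)\,J .$$
This proves the second claim. For $\vartheta=0$ it also gives $c\|Yx\|^2\le cJ\le\|x\|\,\|Yx\|$, which proves the first. ∎

We work with element forces, since all IPWs share the same row space. Let $u_t=A_t^+f$ and $\tilde u_t=(A_t^\dagger)^+g$, and define
$$\sigma_t=Z\chi_tDu_t,\qquad \tilde\sigma_t=Z^\dagger\chi_tD\tilde u_t .$$
These vectors satisfy $D^\dagger\sigma_t=f$ and $D^\dagger\tilde\sigma_t=g$. Put
$$\mathcal E(t,t')=\|\sigma_{t'}-\sigma_t\|^2+\|\tilde\sigma_{t'}-\tilde\sigma_t\|^2 .$$

**Lemma 2.** *We have $G_1=\tilde\sigma_1^\dagger Z^\dagger\sigma_1$ and, for $t\le t'$,*
$$G_t-G_{t'}=(\tilde\sigma_{t'}-\tilde\sigma_t)^\dagger Z^\dagger(\sigma_{t'}-\sigma_t). \tag{4}$$
*If $|\theta_e|\le\theta<\pi/2$ for all $e$, and $t\le t''\le t'$, then*
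$$|G_{t''}-G_t|\le\frac{\mathcal E(t,t')}{2\cos^2\theta}. \tag{5}$$

*Proof.* For $t\le t'$, the vector $\tilde\sigma_t$ is supported in $\chi_{t'}$. Hence
$$\tilde\sigma_t^\dagger Z^\dagger\sigma_{t'}=\tilde\sigma_t^\dagger Du_{t'}=g^\dagger u_{t'}=G_{t'} .$$
In the same way, $\tilde\sigma_{t'}^\dagger Z^\dagger\sigma_t=\tilde u_{t'}^\dagger f=G_{t'}$. Expanding the right side of (4) proves the identities.

The vector $d=\sigma_{t''}-\sigma_t$ is supported in $\chi_{t''}$ and satisfies $D^\dagger d=0$. Therefore $d^\dagger Z^\dagger\sigma_{t''}=d^\dagger Z^\dagger\sigma_{t'}=0$, and
$$\cos\theta\,\|d\|^2\le|d^\dagger Z^\dagger d|=|d^\dagger Z^\dagger(\sigma_{t'}-\sigma_t)|\le\|d\|\,\|\sigma_{t'}-\sigma_t\| .$$
The same bound holds for $\tilde\sigma$. Inserting both into (4) gives (5). ∎

By (4), the responses are partial sums of inner products of increments. The next lemma reads out all such sums at once.

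**Lemma 3.** *Let $v=\sum_t|t\rangle\otimes v_t$ and $v'=\sum_t|t\rangle\otimes v'_t$ be block-encoded with normalization $\alpha\ge1$, and let $V$ be a unitary on the second factor. All partial sums of the numbers $v_t'^\dagger Vv_t$ can be estimated to error $\varepsilon<1$ with $\tilde O(\alpha^2/\varepsilon)$ uses of these operations. The dependence on the inverse failure probability is logarithmic.*

*Proof.* We treat the real parts; for the imaginary parts, replace $V$ by $-iV$. Fix one level of the dyadic subdivision of $\{1,\dots,m\}$. For each interval $I$ of this level, let
$$d_I=\alpha^{-2}\operatorname{Re}\sum_{t\in I}v_t'^\dagger Vv_t\in[-1,1],$$
and introduce a register $x_I\in\{0,\dots,R-1\}$.

Multiplying the clock state $|t\rangle$ by $x_{I(t)}/R$, where $I(t)$ contains $t$, is a known contraction. Apply it and $V$ between the encoding of $v$ and the inverse encoding of $v'$, and average with the adjoint. This block-encodes the diagonal operator $\sum_Ix_Id_I/R$.

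By (T3), $O(R)$ uses turn the uniform superposition into the product state
$$\bigotimes_I R^{-1/2}\sum_xe^{ixd_I}|x\rangle$$
up to error $1/100$. An inverse Fourier transform on each register gives the corresponding $d_I$ to error $O(1/R)$ with probability at least $3/4$. Medians over logarithmically many runs make all estimates correct together.

Every partial sum consists of $O(\log 2m)$ dyadic intervals. It therefore suffices to run all levels with $R=O(\alpha^2\varepsilon^{-1}\log2m)$. ∎

It remains to prepare the increments. Let $P_\tau$ project the clock onto $t\ge\tau$, and put
$$Y_\tau=\Lambda P_\tau(\Lambda^\dagger)^{-1}.$$
Because $\Lambda$ and $\Lambda^{-1}$ are lower triangular, $Y_\tau=P_\tau Y_\tau P_\tau$. On the range of $P_\tau$, it equals the matrix $Y$ for a clock of length $m-\tau+1$, so Lemma 1 applies there. Define
$$\mathcal D=\bigoplus_t\chi_tD,\qquad \mathcal Y=\sum_ee^{i\theta_e}\,Y_{\tau(e)}\otimes|e\rangle\langle e| .$$

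**Proposition 4.** *Let $\mu\ge1$. Suppose that*
$$\operatorname{Re}\,y^\dagger\mathcal Yy\ge\|y\|^2/\mu\qquad\text{for all }y\in\operatorname{range}\mathcal D, \tag{6}$$
*and that the same holds with $Z^\dagger$ in place of $Z$. Then:*

*(a) $\sum_{t<m}\mathcal E(t,t+1)\le8\mu^2\|h\|^2/c^2$.*

*(b) All $G_t$ and all $\mathcal E(t,t+1)$ can be estimated to error $\varepsilon$ with*
$$\tilde O\big(\sqrt\kappa\,(\mu/c)^3\,m^{1-2s}/\varepsilon\big)$$
*queries. The dependence on the inverse failure probability is logarithmic.*

*Proof.* Collect the vectors $u_t$ and $\sigma_t$ into $u$ and $\sigma$, and put $w=(\Lambda\otimes I)\sigma$. The identity $\Lambda P_\tau=Y_\tau\Lambda^\dagger$, applied row by row, gives
$$w=\mathcal Yy,\qquad y=\mathcal D(\Lambda^\dagger\otimes I)u\in\operatorname{range}\mathcal D .$$

Since $w_t$ is a combination of $\sigma_1,\dots,\sigma_t$, it is supported in $\chi_t$. Moreover, $D^\dagger w_t=h_tf$. Hence $\mathcal D^\dagger(w-h\otimes a)=0$.

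Let $\Pi$ be the projector onto the range of $\mathcal D$, and put $\mathcal T=\Pi\mathcal Y\Pi+I-\Pi$. We have shown that $\mathcal Ty=\Pi(h\otimes a)$. By (6), $\|\mathcal T^{-1}\|\le\mu$. With $\sigma_0=0$, the vector of increments is therefore
$$\sum_t|t\rangle\otimes(\sigma_t-\sigma_{t-1})=\big((I-S)^{1-s}\otimes I\big)\,\mathcal Y\,\mathcal T^{-1}\,\Pi\,(h\otimes a). \tag{7}$$
Here $\|(I-S)^{1-s}\|\le2$ and $\|\mathcal Y\|\le1/c$. The same formula holds for $\tilde\sigma$ with $Z^\dagger$ and $b$. This proves (a).

For (b), we block-encode each factor of (7).

- The operators $\mathcal D$ and $c\mathcal Y$ cost $O(1)$ queries, since the matrices $Y_\tau$ do not depend on the input.
- The projector $\Pi$ costs $\tilde O(\sqrt\kappa)$ queries by (T1).
- The matrix $\mathcal T$ has normalization $O(1/c)$. By (T2), $\mathcal T^{-1}$ costs $\tilde O(\sqrt\kappa\,\mu/c)$ queries and has normalization $O(\mu)$.

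A small error $\xi$ in $\mathcal T$ changes its inverse by at most $2\mu^2\xi$. Inverse-polynomial accuracy in each step thus suffices, at logarithmic cost.

The vector (7) is now encoded with normalization $\alpha=O(\mu\|h\|/c)$. Lemma 3 with $V=Z^\dagger$, together with (4), gives all $G_t$. Lemma 3 with $V=I$ and $v'=v$, applied to each of the two increment vectors, gives all $\mathcal E(t,t+1)$. The cost follows from (3). ∎

### 3.3 Specific application: damped workpieces

**Theorem 1.** *Fix $0\le\theta<\pi/2$ and consider problems with $|\theta_e|\le\theta$. For $0<\varepsilon<1$, let*
$$m_\varepsilon=\min\{m,\ \varepsilon^{-\pi/(\pi-2\theta)}\}.$$

*(i) A quantum algorithm outputs all of $G_1,\dots,G_m$ to error $\varepsilon$, with probability at least $2/3$, using $\tilde O(\sqrt\kappa\,m_\varepsilon^{2\theta/\pi}/\varepsilon)$ queries.*

*(ii) Let $\theta>0$, $\varepsilon\le\varepsilon_0$ and $\kappa\ge C\log(1/\varepsilon)$. Then every such algorithm needs $\tilde\Omega(\sqrt\kappa\,m_\varepsilon^{2\theta/\pi}/\varepsilon)$ queries. This holds even if only the phases $\pm\theta$ occur.*

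*The constants $\varepsilon_0$ and $C$, and those hidden in the bounds, depend only on $\theta$.*

Thus a static toolpath costs $\tilde O(\sqrt\kappa/\varepsilon)$ in total. The overhead is at most $\tilde O(\sqrt m)$ for time-harmonic heat flow, and at most $\tilde O(m^{1-\varphi/\pi})$ for vibrations with loss angle $\varphi$.

**Proof of (i).** Put $L=\log_2(2m)$ and
$$s=\max\Big\{0,\ \frac12-\frac\theta\pi-\frac1{2L}\Big\}.$$
Then $c\ge\cos(\theta+\pi s)\ge\min\{\cos\theta,1/L\}$. By Lemma 1, condition (6) holds with $\mu=1/\cos(\theta+\pi s)=O(L)$.

Any $n$ of the IPWs, including the first and the last, form an instance of the same problem after relabeling. Since $n^{1-2s}\le2n^{2\theta/\pi}$, Proposition 4 gives
$$\text{sum of consecutive }\mathcal E=\tilde O(n^{2\theta/\pi}),\qquad \text{cost}=\tilde O(\sqrt\kappa\,n^{2\theta/\pi}/\varepsilon). \tag{8}$$
Taking $n=m$ proves (i) when $m_\varepsilon=m$.

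For larger $m$, we choose the IPWs adaptively. Let $\varepsilon_1=\varepsilon\cos^2\theta/3$, and start with the single active interval $[1,m]$. In each round, do the following.

1. Apply Proposition 4 to the endpoints of all active intervals $[t,t']$, and estimate every $\mathcal E(t,t')$ to error $\varepsilon_1$.
2. Bisect an interval if its estimate is at least $2\varepsilon_1$ and $t'-t\ge2$. The halves are the active intervals of the next round.

There are $O(L)$ rounds. Suppose that $J$ intervals are bisected in one round. They have disjoint interiors, and each has $\mathcal E\ge\varepsilon_1$. Applying (8) to their endpoints gives
$$J\varepsilon_1=\tilde O\big((2J+2)^{2\theta/\pi}\big),$$
so $J=\tilde O(m_\varepsilon)$. We abort if this bound is exceeded, which can only happen after a wrong estimate.

An interval that is not bisected either has no interior point or has $\mathcal E<3\varepsilon_1$. In the latter case, (5) shows that $G$ stays within $\varepsilon/2$ of its value at the left endpoint. It remains to estimate $G$ to error $\varepsilon/2$ at all $\tilde O(m_\varepsilon)$ endpoints. By (8), this step and each round have the claimed cost. ∎

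**Proof of (ii).** We hide one bit in each of $n\le m$ removed chips, so that the responses reveal all the bits. Put
$$L=\log_2(2n),\qquad \pi\beta=\theta(1-1/L),\qquad \nu=\tfrac12\sin(\theta/L),\qquad \gamma=\tfrac12\sin\theta .$$
Let $\Lambda$, $Y$ and $h$ be as in Sec. 3.2, with size $n$ and $s=\beta$.

*The instance.* On $\mathbb C^n\oplus\mathbb C^n$, let
$$Q=(Y\oplus Y^\dagger)-\nu I .$$
By Lemma 1, the numerical range of $Y\oplus Y^\dagger$ lies in the set where $|\arg w|\le\pi\beta$ and $\operatorname{Re}w\ge\cos\pi\beta$. Our choice of $\nu$ gives
$$\nu\le\tfrac12\cos\pi\beta,\qquad \nu\le\cos\pi\beta\,\Big(1-\frac{\tan\pi\beta}{\tan\theta}\Big).$$
Hence the numerical ranges of $Q$ and $Q^{-1}$ lie in the sector $|\arg w|\le\theta$. Both matrices have bounded norm, and their real parts are bounded below by a positive constant.

Chip $k$ acts on the $k$-th coordinates of the two summands through the matrix
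$$B(x_k)=\nu^{-1}\begin{pmatrix}1&0\\-\gamma x_k&1\end{pmatrix},\qquad |x_k|\le1 .$$

Every matrix $X$ can be written as $X=e^{i\theta}X_++e^{-i\theta}X_-$, where
$$X_\pm=\frac12\Big(\frac{\operatorname{Re}X}{\cos\theta}\pm\frac{\operatorname{Im}X}{\sin\theta}\Big).$$
We have $(Q^{-1})_\pm\ge0$ and $B(x)_\pm\ge I/(4\nu)$. Form $\hat D$ by stacking the base rows $(Q^{-1})_\pm^{1/2}$, with label $1$, and the chip rows $B(x_k)_\pm^{1/2}$, with label $k$. Give these rows the phases $\pm\theta$.

Set $D=C_1\hat D/\sqrt\kappa$, where the constant $C_1$ ensures $H_t\ge1/\kappa$. If $\kappa$ exceeds a sufficiently large multiple of $L$, the base block and the chip block of $D$ both have norm at most $1/4$.

The base block of $\hat D$ has singular values between two positive constants. We can therefore choose $a$ and $b$ on the base rows, independent of $x$ and of norm at most one, such that
$$\hat D^\dagger a=c_1Q^{-1}(h,0)/\|h\|,\qquad \hat D^\dagger b=c_1(Q^\dagger)^{-1}(0,h)/\|h\|$$
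for a constant $c_1>0$.

*The responses.* Rescaling $D$ does not change $G_t$, so we compute with $\hat D$. Let $V_t$ be the inclusion of the first $t$ coordinates of both summands. Let $Y^{(t)}$ and $\Lambda^{(t)}$ be the leading $t\times t$ blocks, and let $X_t=\operatorname{diag}(x_1,\dots,x_t)$. For $t\le n$, the Woodbury identity gives
$$(\hat D^\dagger Z\chi_t\hat D)^{-1}=Q-QV_t\begin{pmatrix}Y^{(t)}&0\\ \nu\gamma X_t&Y^{(t)\dagger}\end{pmatrix}^{-1}V_t^\dagger Q .$$

The first term contributes nothing to $G_t$, because $Q$ is block diagonal. By triangularity, $(Y^{(t)})^{-1}$ maps $(h_1,\dots,h_t)$ to $\Lambda^{(t)\dagger}\mathbf 1=(h_t,\dots,h_1)$. Therefore
$$G_t=\frac{c_1^2\nu\gamma}{\|h\|^2}\sum_{k\le t}x_k\,h_{t-k+1}^2 . \tag{9}$$

Now let $x_k\in\{\xi,-\xi\}$, where
$$\xi=\frac{2\varepsilon\|h\|^2}{c_1^2\nu\gamma}=O(\varepsilon Ln^{1-2\theta/\pi}).$$
The last bound uses (3) and $n^{-2\beta}\le2n^{-2\theta/\pi}$. Since $h_1=1$, the variable $x_t$ contributes $\pm2\varepsilon$ to (9). Estimates with error $\varepsilon$ thus determine $x_1,x_2,\dots,x_n$ exactly, one after another.

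*The oracle.* Only the chip block of $D$ depends on $x$. We encode $D$ as an equal linear combination of twice its base block and twice its chip block. The latter is encoded by $U_x=\bigoplus_kU(x_k)$, where $U(x_k)$ is the standard unitary dilation of a matrix of norm at most $1/2$.

Matrix square roots are Lipschitz away from singular matrices. Hence
$$\Delta:=\|U(\xi)-U(-\xi)\|=O(\xi/\sqrt{\kappa\nu}).$$

*The adversary argument.* We follow Ambainis [18]. Let $\psi_x$ be the state of the algorithm on input $x$, and let $x^k$ be $x$ with the $k$-th sign flipped. Consider
$$\sum_{x,k}|\langle\psi_x|\psi_{x^k}\rangle| .$$
This sum starts at $n2^n$. It ends below $0.95\,n2^n$, because $x$ is recovered with probability at least $2/3$.

Let $\pi_k$ be the projector onto the $k$-th block of $U_x$. One query changes the sum by at most
$$\Delta\sum_{x,k}\|\pi_k\psi_x\|\,\|\pi_k\psi_{x^k}\|\le\Delta\sum_{x,k}\|\pi_k\psi_x\|^2\le\Delta\,2^n .$$
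The number of queries is therefore
$$\Omega(n/\Delta)=\Omega\big(\sqrt\kappa\,n^{2\theta/\pi}\varepsilon^{-1}L^{-3/2}\big).$$

Finally, choose
$$n=\min\Big\{m,\ \Big\lfloor\big(c_2/(\varepsilon\log(1/\varepsilon))\big)^{\pi/(\pi-2\theta)}\Big\rfloor\Big\}$$
with a small constant $c_2$. Then $L=O(\log(1/\varepsilon))$, $\xi\le1$ and $n=\tilde\Omega(m_\varepsilon)$, which proves (ii). ∎

## 4 Quantum computing for modal analysis along a toolpath

### 4.1 State of the art

Phase estimation finds natural frequencies of one structure when the initial state overlaps with the relevant modes [2,4]. Childs et al. [7] reach cost $\tilde O(1/\varepsilon)$ for the principal eigenvalue of a heterogeneous diffusion problem. Li et al. [19] use a Schur complement on a reference subspace to treat several eigenvalues of one Hamiltonian.

We also reduce the problem to a small matrix, by the classical Weinstein–Aronszajn method [20]. What is new is that this matrix can be estimated for all IPWs together, at a cost that does not involve the damping.

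### 4.2 General approach

Let the stiffness rows and the inertia rows of $D$ produce the matrices $K_t$ and $M_t$. Add $r\ge1$ auxiliary rows $F^\dagger$ with label $1$, so that
$$H_t=K_t+FF^\dagger+M_t .$$
The type of each row is known. We scale $M_t$ so that the band of interest is $0\le\omega^2\le1/2$.

We call $F$ a *coarse space* with parameters $0<\delta\le1/2$ and $\rho\ge1$ if, for all $t$,
$$M_t\le\delta\,(K_t+FF^\dagger),\qquad FF^\dagger\le\rho\,(K_t+M_t). \tag{10}$$

All matrices below are restricted to the range of $H_t$. Let $\lambda_1(t)\le\lambda_2(t)\le\dots$ be the squared natural frequencies, that is, the eigenvalues of the pencil $(K_t,M_t)$, with the value $\infty$ allowed. By (10) and the min–max principle, at most $r$ of them lie below $1/\delta$. The frequency response function (FRF) is
$$G_t(z)=g^\dagger(K_t-zM_t)^{-1}f .$$
Structural and Rayleigh damping correspond to complex values of $z$, up to a scalar prefactor.

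**Theorem 2.** *Assume (10), let $0<\varepsilon,\eta<1$, and put*
$$\mathcal C=\sqrt\kappa\;r^3\,\delta^{-3}\,m^{\sqrt{2\delta}} .$$
*Each of the following can be done with probability at least $2/3$.*

*(i) With $\tilde O(\mathcal C\rho/\varepsilon)$ queries, estimate $\min\{\lambda_j(t),1/2\}$ to error $\varepsilon$ for all $j\le r$ and all $t$.*

*(ii) With $\tilde O(\mathcal C\rho^2/(\eta^2\varepsilon))$ queries, output a classical description of all $m$ functions $G_t$. It has error at most $\varepsilon$ at every $z$ with $|z|\le1/2$ whose distance from the spectrum of IPW $t$ is at least $\eta$.*

No gap between the eigenvalues and no initial state are required.

*Proof.* Put $\tilde K_t=K_t+FF^\dagger$ and
$$W_t(z)=\begin{pmatrix}g&F\end{pmatrix}^\dagger(\tilde K_t-zM_t)^{-1}\begin{pmatrix}f&F\end{pmatrix}=\begin{pmatrix}W_{gf}&W_{gF}\\W_{Ff}&\Gamma\end{pmatrix}.$$
We first estimate this $(r+1)\times(r+1)$ matrix and then derive both claims from it.

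*Step 1: points on the unit circle.* For $|z|=1$, let $Z$ equal $-z$ on the inertia rows and $1$ elsewhere. Then $A_t=\tilde K_t-zM_t$ and $\operatorname{Re}A_t\ge H_t/3$. Each column of $F$ is $D^\dagger$ applied to a basis vector with label $1$. Hence every entry of $W_t(z)$ has the form (2).

Choose $s$ such that $c=\sqrt{2\delta}$. Split $y\in\operatorname{range}\mathcal D$ into its inertia part $y_M$ and the remainder $y_K$. By (10), $\|y_M\|^2\le\delta\|y_K\|^2$. Lemma 1 gives
$$\operatorname{Re}\,y^\dagger\mathcal Yy\ge c\|y_K\|^2-\frac1c\|y_M\|^2\ge\frac c2\|y_K\|^2\ge\frac c3\|y\|^2 .$$
The same holds for $Z^\dagger$, so (6) is satisfied with $\mu=3/c$. Furthermore,
$$1-2s=\frac2\pi\arcsin\sqrt{2\delta}\le\sqrt{2\delta}.$$
By Proposition 4, one entry of $W_t(z)$ can be estimated for all $t$, to error $\varepsilon_1$, with $\tilde O(\sqrt\kappa\,\delta^{-3}m^{\sqrt{2\delta}}/\varepsilon_1)$ queries.

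*Step 2: the whole band.* We have
$$\|\tilde K_t^{-1/2}M_t\tilde K_t^{-1/2}\|\le\delta,\qquad H_t\le(1+\delta)\tilde K_t .$$
The $k$-th Taylor coefficient in $z$ of each of the four blocks of $W_t$ therefore has norm at most $2\delta^k\le2^{1-k}$.

Apply Step 1 at the $p$-th roots of unity and take a discrete Fourier transform. This gives the first $p$ coefficients of every entry to error $\varepsilon_1+4\cdot2^{-p}$. The resulting polynomial has error $2\varepsilon_1+O(2^{-p})$ on the disk $|z|\le1/2$.

Take $\varepsilon_1=\Theta(\varepsilon_2/r)$ and $p=O(\log(1/\varepsilon_1))$. With $\tilde O(\mathcal C/\varepsilon_2)$ queries, we obtain an estimate $\hat W$ with
$$\|\hat W_t(z)-W_t(z)\|\le\varepsilon_2\qquad\text{for all }t\text{ and all }|z|\le1/2 . \tag{11}$$

*Step 3: natural frequencies.* Fix $t$, and let $n(x)$ be the number of eigenvalues $\lambda_j(t)$ below $x$. For real $\lambda\in[0,1/2]$, the matrix $\tilde K_t-\lambda M_t$ is positive definite. By Sylvester's law of inertia, the number of eigenvalues of $\Gamma(\lambda)$ above $q>0$ equals the number of negative eigenvalues of
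$$K_t-\lambda M_t+(1-1/q)FF^\dagger .$$

Let $\hat n(\lambda)$ count the eigenvalues above $1$ of the Hermitian part of $\hat\Gamma(\lambda)$. By (11), it lies between the exact counts for $q=1+\varepsilon_2$ and $q=1-\varepsilon_2$. If $\varepsilon_2\rho\le1/8$, the second inequality in (10) gives
$$n\Big(\frac{\lambda-\varepsilon_2\rho}{1+\varepsilon_2\rho}\Big)\le\hat n(\lambda)\le n\Big(\frac{\lambda+2\varepsilon_2\rho}{1-2\varepsilon_2\rho}\Big).$$
For $\varepsilon_2=\varepsilon/(8\rho)$, this implies
$$n(\lambda-\varepsilon/4)\le\hat n(\lambda)\le n(\lambda+\varepsilon/2).$$

Scan a grid on $[0,1/2]$ that contains both endpoints and has spacing at most $\varepsilon/2$. Output the first point with $\hat n\ge j$, or $1/2$ if there is none. The last inequalities show that the output is within $\varepsilon$ of $\min\{\lambda_j(t),1/2\}$. This proves (i).

*Step 4: response functions.* The Woodbury identity gives
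$$G_t(z)=W_{gf}+W_{gF}(I-\Gamma)^{-1}W_{Ff},$$
$$(I-\Gamma)^{-1}=I+F^\dagger(K_t-zM_t)^{-1}F .$$
For the values of $z$ in (ii), every eigenvalue satisfies $(1+\lambda_j)/|\lambda_j-z|\le3/\eta$. By (10),
$$\|(I-\Gamma)^{-1}\|\le1+3\rho/\eta .$$
Step 2 gives $\|W_{gF}\|,\|W_{Ff}\|\le3$. Substituting $\hat W$ for $W$ therefore changes $G_t(z)$ by $O(\varepsilon_2\rho^2/\eta^2)$, provided that $\varepsilon_2\le\eta/(8\rho)$. Choosing $\varepsilon_2$ as a small multiple of $\varepsilon\eta^2/\rho^2$ proves (ii). ∎

### 4.3 Specific application: milling dynamics simulation

Condition (10) can be derived from the geometry, without computing any mode. Divide the blank into patches, each of which contains a piece of the finished part. For a displacement $u$, let $Pu$ be its patchwise least-squares fit by rigid motions, where the fit uses only the finished part.

Write $\|u\|_t^2$ for the mass-weighted square integral over IPW $t$, so that $\|u\|_t^2=u^\dagger M_tu$. Suppose that, for all $t$,
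$$\|u-Pu\|_t^2\le\tfrac\delta2\,u^\dagger K_tu,\qquad \|Pu\|_t^2\le C_0\|Pu\|_1^2 . \tag{12}$$
The first condition is a Korn–Poincaré inequality on the patches. The second says that the finished part fills a sufficient portion of each patch.

Define $F$ by $u^\dagger FF^\dagger u=(2C_0/\delta)\|Pu\|_1^2$. Then
$$u^\dagger M_tu\le2\|u-Pu\|_t^2+2\|Pu\|_t^2\le\delta\,u^\dagger(K_t+FF^\dagger)u .$$
Also $\|Pu\|_1\le\|u\|_1\le\|u\|_t$, because the fit is an orthogonal projection on the finished part. Thus (10) holds with $\rho=2C_0/\delta$, and $r$ is at most six times the number of patches. Adding these rows raises $\kappa$ by a factor of at most $1+\rho$.

For patches of uniformly regular shape, $\delta$ is proportional to the squared patch diameter, so $r=O(\delta^{-3/2})$ in three dimensions. Since patches must reach through the machining allowance, small values of $\delta$ correspond to finishing passes.

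If (12) holds with $\delta=1/\log_2^2m$, $r=O(\delta^{-3/2})$ and bounded $C_0$, then $m^{\sqrt{2\delta}}=O(1)$. In that case, all in-band natural frequencies of all $m$ IPWs are obtained with
$$\frac{\sqrt\kappa}{\varepsilon}\,\operatorname{polylog}(m,\kappa,1/\varepsilon)$$
queries. Solving one eigenvalue problem per IPW, as proposed in [1], has a cost that is linear in $m$.

## 5 Summary and Outlook

The repeated FEM solves along a toolpath can be merged into one quantum computation. A fractional difference on the clock register turns the solution increments into the solution of the single system behind (7). Its order is limited by the phase angle of the material, and Theorem 1 shows that the resulting exponent $2\theta/\pi$ is optimal. With a coarse space, Theorem 2 makes the exponent independent of the damping and delivers both natural frequencies and FRFs.

The results have several limitations:

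- They count queries. We have not optimized the additional gates on the clock and read-out registers, and any implementation that lists all outputs needs time at least $m$.
- The algorithms require fault-tolerant hardware.
- The force and the sensor are fixed on the finished part. Each further pair of contact points needs another run, although the natural frequencies are unaffected.
- Condition (12) is an assumption on the toolpath and can fail if thin appendages appear during machining.

We have not optimized the powers of $r$, $\rho$ and $\delta$ in Theorem 2, and we do not know whether its exponent $\sqrt{2\delta}$ has the right order. The complexity for a contact point that moves with the cutter also remains open.
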